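\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title[The theta number of powers of cycles]{The theta number of powers of cycle graphs, by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathcal{T}}}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bachoc, P\^echer and Thi\'ery for
the Lov\'asz theta number of the powers of a cycle. The lower bound, which is
the difficult half, is obtained by counting the zeros of one trigonometric
polynomial. By a separate argument, we show that the theta numbers attached to
distinct fractions with numerators at most $N$ differ by at least $4/N^3$.
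This removes the algebraic number theory from their application to circular
perfect graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and $\overline{G}$ its complement. The
{\em theta number} of Lov\'asz \cite{Lovasz} is a real invariant
$\vartheta$ such that $\vartheta(\overline{G})$ lies between the clique
number and the chromatic number of $G$. It can be approximated to any
prescribed precision in polynomial time \cite{GLS}, but its exact value is
seldom known.

For positive integers $k\geq 2d$, the {\em circular complete graph}
$K_{k/d}$ is defined on $\Z/k\Z$ by joining $x$ to $x+d,\dots,x+k-d$. Its
complement is the cycle $C_k$ raised to the power $d-1$. Lov\'asz \cite{Lovasz}
determined $\vartheta(\overline{K_{k/d}})$ for $d=2$, and Brimkov,
Codenotti, Crespi and Leoncini \cite{Brimkov} treated $d=3$. The general
case is the main result of \cite{BPT}:

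\begin{theorem}[Bachoc, P\^echer and Thi\'ery]\label{main}
Suppose that $d\geq 2$, $k\geq 2d$ and $\gcd(k,d)=1$. For
$0\leq n\leq d-1$, put
\begin{equation*}
c_n:=\cos\Big(\frac{2n\pi}{d}\Big), \qquad
a_n:=\cos\Big(\Big\lfloor \frac{nk}{d} \Big\rfloor \frac{2\pi}{k}\Big).
\end{equation*}
Then
\begin{equation}\label{formula}
\vartheta(\overline{K_{k/d}})=\frac{k}{d}\sum_{n=0}^{d-1}\
\prod_{s=1}^{d-1}\frac{c_n-a_s}{1-a_s}.
\end{equation}
\end{theorem}

In \cite{BPT}, the problem is reduced to a linear program, and an explicit
polynomial gives the upper bound in \eqref{formula}. Most of the work goes
into the lower bound. A solution of the program in duality with the first one
is built from the change of basis between Lagrange and Chebyshev polynomials.
Its coordinates are then proved to be nonnegative in three steps: a symmetry of
the change of basis, a recurrence for the differences of Chebyshev
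coefficients, and a study of the signs of quotients of sines.

Up to normalization, the same linear program is known in approximation theory
as the {\em discrete Fej\'er problem}. It was solved earlier by Ivanov,
Gorbachev and Rudomazina \cite{IGR}; see also \cite{Ivanov}. To our
knowledge, that solution also rests on an explicit certificate, a quadrature
formula whose weights have to be proved positive. (We have not had access to
the full texts of these two papers, and our detailed comparison is with
\cite{BPT}.) Recently, Lee \cite{Lee} has applied the positivity statement of
\cite{BPT}, quoted from there, to a discrete sign uncertainty principle.

The proof given here constructs no certificate for the lower bound, so there
are no weights whose signs must be determined. We show that a solution
better than the explicit polynomial would produce, after one summation, a
nonzero trigonometric polynomial of degree less than $d$ with $2d$ zeros.

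We keep from \cite{BPT} the linear program, the explicit polynomial, the
evaluation of its mean, and two observations on its zeros: they come in
adjacent pairs, and they lie in an arithmetic progression modulo $k$. Our
summation is the adjoint of their passage to differences of coefficients.
Counting sign changes is a classical way to prove extremality, going back to
Chebyshev. Our contribution is the argument of Section \ref{key proof}, which
combines these ideas and replaces the whole construction described above.

The formula was applied in \cite{BPT} to circular colorings. Write $G\to H$
if there is a {\em homomorphism} from $G$ to $H$, that is, a map on vertices
which sends edges to edges. If $G$ has an edge, its {\em circular chromatic
number} $\chi_c(G)$ is the least $k/d$ with $G\to K_{k/d}$ \cite{Vince}, and
its {\em circular clique number} is the greatest $k/d$ with $K_{k/d}\to G$
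\cite{Zhu}. Both numbers are $1$ for a graph without edges. When they agree on
all induced subgraphs, $G$ is called {\em circular perfect}.

\begin{theorem}[Bachoc, P\^echer and Thi\'ery]\label{poly}
There is a polynomial time algorithm which computes $\chi_c(G)$ for circular
perfect graphs $G$.
\end{theorem}

The original proof uses \eqref{formula} and norms in cyclotomic fields to
separate the numbers $\vartheta(\overline{K_{k/d}})$, $k\leq N$, by
$c^{-N^5}$ for a constant $c$. We obtain the separation $4/N^3$ directly from
the definition of $\vartheta$.

Section \ref{preliminaries} recalls the standard facts that we use.
Theorem \ref{main} is proved in Section \ref{explicit}, and
Theorem \ref{poly} in Section \ref{separating}. These two sections are
independent of each other.

\section{Preliminaries}\label{preliminaries}

We need only one description of the theta number of a graph $G=(V,E)$, which
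is a restatement of \cite[Theorem 3]{Lovasz}:
\begin{equation}\label{SDP}
\begin{array}{ll}
\vartheta(G)=\min\big\{\ t\ :& B\in\R^{V\times V},\quad B\succeq 0,\quad
B(x,x)=t-1,\\[2pt]
& B(x,y)=-1\ \text{ if } x\neq y \text{ and } xy\notin E\ \big\}.
\end{array}
\end{equation}
Here $B\succeq 0$ means that $B$ is symmetric and positive semidefinite. If
$G=\overline{K_{k/d}}$ and $B$ is feasible, then so is
$\frac1k\sum_{z\in\Z/k\Z}B(x+z,y+z)$, with the same $t$. Hence $B$ may be
taken to be circulant, and the characters of $\Z/k\Z$ then form a basis of
eigenvectors.

Let $\T$ be the space of real trigonometric polynomials of period $k$ and
degree less than $d$, that is, of the functions
\begin{equation*}
F(x)=\sum_{|\ell|<d}\widehat F(\ell)\,e^{2i\pi\ell x/k}\quad (x\in\R),
\qquad \widehat F(-\ell)=\overline{\widehat F(\ell)}.
\end{equation*}
A nonzero $F\in\T$ has at most $2d-2$ zeros in $[0,k)$, because
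$z^{d-1}F$ is a polynomial of degree at most $2d-2$ in $z=e^{2i\pi x/k}$.

\section{The formula for the theta number}\label{explicit}

Throughout this section, $k$ and $d$ are as in Theorem \ref{main}. We first
express the theta number as a minimum over trigonometric polynomials
(Proposition \ref{prop LP}). Next we check that the polynomial of \cite{BPT}
is feasible (Lemma \ref{feasible}). Its optimality follows from
Lemma \ref{key}, which is where zeros are counted.

\subsection{A linear program over trigonometric polynomials}

Call $F\in\T$ {\em feasible} if $F$ is even, $F(0)\geq 1$, and $F(j)\geq 0$
for all $j\in\Z$.

\begin{proposition}\label{prop LP}
We have
$\vartheta(\overline{K_{k/d}})=\min\big\{k\widehat F(0)\ :\ F \text{ feasible}\big\}$.
\end{proposition}

\begin{proof}
The symmetric circulant matrices which satisfy the linear constraints of
\eqref{SDP} are the matrices $B(x,y)=kg(x-y)-1$, where $g:\Z/k\Z\to\R$ is
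even and vanishes outside the $2d-1$ distinct classes $\ell$, $|\ell|<d$.
Such functions $g$ correspond to the even $F\in\T$ through
$\widehat F(\ell)=g(\ell)$, and $t=k\widehat F(0)$. The eigenvalues of $B$
are $kF(0)-k$ and $kF(1),\dots,kF(k-1)$. So $B\succeq 0$ exactly when $F$ is
feasible.
\end{proof}

\subsection{The optimal polynomial}

Let $m_n:=\lfloor nk/d\rfloor$. Since $k\geq 2d$,
\begin{equation}\label{order}
0=m_0<m_0+1<m_1<m_1+1<\dots<m_{d-1}<m_{d-1}+1<m_d=k.
\end{equation}
In particular $a_s<1$ for $1\leq s\leq d-1$, and we can define
\begin{equation*}
L(x):=\prod_{s=1}^{d-1}\frac{\cos(2\pi x/k)-a_s}{1-a_s}.
\end{equation*}
This is an even element of $\T$, with $L(0)=1$.

\begin{lemma}\label{feasible}
$L$ is feasible, and $L(m_s)=L(m_s+1)=0$ for $1\leq s\leq d-1$.
\end{lemma}

\begin{proof}
Factor each numerator as
\begin{equation*}
\cos\frac{2\pi x}{k}-a_s=2\sin\frac{\pi(m_s-x)}{k}\,\sin\frac{\pi(m_s+x)}{k},
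\end{equation*}
and group the first sine of index $s$ with the second sine of index $d-s$. As
$sk/d$ is not an integer, $m_{d-s}=k-1-m_s$. Using
$\sin(\pi-\alpha)=\sin\alpha$, we get
\begin{equation*}
L(x)=\prod_{s=1}^{d-1}\frac{2}{1-a_s}\,
\sin\frac{\pi(m_s-x)}{k}\,\sin\frac{\pi(m_s+1-x)}{k}.
\end{equation*}
This displays the zeros. It also shows that $L\geq 0$ on $\Z$, because
$\sin(\pi y/k)$ never has opposite signs at two consecutive integers $y$.
\end{proof}

The next lemma will be applied to the difference between a feasible
polynomial and $L$.

\begin{lemma}\label{key}
Let $R\in\T$ be nonnegative at $0$ and at the points $m_s$, $m_s+1$,
$1\leq s\leq d-1$. Then $\widehat R(0)\geq 0$.
\end{lemma}

\subsection{Proof of Lemma \ref{key}}\label{key proof}

Choose an integer $u$ with $du\equiv 1 \pmod k$, and write $nk=dm_n+r_n$.
Multiplying by $u$ gives
\begin{equation}\label{progression}
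m_n\equiv -r_nu,\qquad m_n+1\equiv (d-r_n)u \pmod k.
\end{equation}
We have $r_0=0$ and, as $\gcd(k,d)=1$, the remainders $r_1,\dots,r_{d-1}$ are
$1,\dots,d-1$ in some order. So the hypothesis says that
\begin{equation}\label{hypothesis}
R(ju)\geq 0\quad\text{for all integers } j \text{ with } |j|<d.
\end{equation}

Suppose that $\widehat R(0)<0$. Since $k$ does not divide $\ell u$ for
$0<|\ell|<d$, we can set
\begin{equation*}
S(x):=\sum_{0<|\ell|<d}\frac{\widehat R(\ell)}{e^{2i\pi\ell u/k}-1}\,
e^{2i\pi\ell x/k}.
\end{equation*}
Then $S\in\T$ and $S(x+u)-S(x)=R(x)-\widehat R(0)$. By \eqref{hypothesis},
\begin{equation*}
S(-(d-1)u)<\dots<S(-u)<S(0)<S(u)<\dots<S(du).
\end{equation*}
Pick $\gamma$ with $S(0)<\gamma<S(u)$. By \eqref{progression},
\begin{equation*}
S(m_n)<\gamma<S(m_n+1)\qquad (0\leq n\leq d).
\end{equation*}
Thus $S-\gamma$ alternates in sign along the $2d+1$ points \eqref{order}. It
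is a nonzero element of $\T$ with at least $2d$ zeros in $(0,k)$, which is
impossible. \qed

\subsection{Conclusion of the proof of Theorem \ref{main}}

If $F$ is feasible, then $R=F-L$ satisfies the hypothesis of Lemma \ref{key},
by Lemma \ref{feasible} and because $F(0)\geq 1=L(0)$. Hence
$\widehat F(0)\geq\widehat L(0)$. As $L$ is itself feasible,
Proposition \ref{prop LP} gives
\begin{equation*}
\vartheta(\overline{K_{k/d}})=k\widehat L(0)
=\frac{k}{d}\sum_{n=0}^{d-1}L\Big(\frac{nk}{d}\Big),
\end{equation*}
where the second equality holds because
$\sum_{n=0}^{d-1}e^{2i\pi\ell n/d}=0$ for $0<|\ell|<d$. This is
\eqref{formula}. \qed

\begin{remark}
The nonnegativity of the coefficients of $L$, which is the technical core of
\cite{BPT} and is used in \cite{Lee}, can be recovered afterwards. Since
$L(0)=1$ and $L(\ell u)=0$ for $0<|\ell|<d$, every $R\in\T$ satisfies
\begin{equation*}
\sum_{|j|<d}\widehat L(j)R(ju)=\sum_{|\ell|<d}\widehat R(\ell)L(\ell u)
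=\widehat R(0).
\end{equation*}
By interpolation, take $R$ equal to $1$ at one of the $2d-1$ points $ju$ and
to $0$ at the others. Lemma \ref{key} then gives $\widehat L(j)\geq 0$.
\end{remark}

\section{Separating the theta numbers}\label{separating}

We deduce Theorem \ref{poly} from the following estimate.

\begin{theorem}\label{gap}
If $2d\leq k\leq N$, $2d'\leq k'\leq N$ and $k/d<k'/d'$, then
\begin{equation*}
\vartheta(\overline{K_{k'/d'}})-\vartheta(\overline{K_{k/d}})\geq\frac{4}{N^3}.
\end{equation*}
\end{theorem}

We first recall why this difference is nonnegative (see \cite{BondyHell},
\cite{BPT}). If $f:G\to G'$ is a homomorphism and $B'$ is feasible in
\eqref{SDP} for $\overline{G'}$, then $B'(f(x),f(y))$ is feasible for
$\overline{G}$, with the same $t$. So
$\vartheta(\overline{G})\leq\vartheta(\overline{G'})$. Now let
$k/d\leq k'/d'$, and put
\begin{equation*}
f_h(x):=\Big\lfloor\frac{k'x-h}{k}\Big\rfloor\qquad(x\in\Z,\ h=0,1).
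\end{equation*}
These maps are nondecreasing, with $f_h(x+k)=f_h(x)+k'$ and
$f_h(x+d)\geq f_h(x)+d'$. Hence $d\leq y-x\leq k-d$ implies
$d'\leq f_h(y)-f_h(x)\leq k'-d'$, and each $f_h$ induces a homomorphism
$K_{k/d}\to K_{k'/d'}$. Therefore $\vartheta(\overline{K_{k/d}})$ is a
nondecreasing function of the rational number $k/d$.

\begin{proof}[Proof of Theorem \ref{gap}]
By monotonicity, we may assume that $d'/k'<d/k$ are consecutive terms of the
Farey sequence of order $N$, written in lowest terms. Then $k'd-kd'=1$
\cite[Theorem 28]{HW}, so $\gcd(k,k')=1$. It follows that the homomorphisms
$f_0$ and $f_1$ differ only at the vertex $0$, where $f_0(0)=0$ and
$f_1(0)=-1$.

Let $t':=\vartheta(\overline{K_{k'/d'}})$. We have $t'\geq 2$, since
$K_{k'/d'}$ has an edge. Write an optimal circulant solution of \eqref{SDP}
for $\overline{K_{k'/d'}}$ as the Gram matrix of real vectors $v_x$,
$x\in\Z/k'\Z$. The distance $\delta:=\|v_{x+1}-v_x\|$ does not depend on
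$x$, and
\begin{equation*}
d'\delta\geq\|v_{d'}-v_0\|=\sqrt{2t'}\geq 2.
\end{equation*}
Thus $\delta\geq 4/N$. The circulant matrix
\begin{equation*}
B(x,y):=\frac{1}{2k}\sum_{h=0}^{1}\ \sum_{z\in\Z/k\Z}
\big\langle v_{f_h(x+z)},v_{f_h(y+z)}\big\rangle
\end{equation*}
is feasible for $\overline{K_{k/d}}$ with $t=t'$, being an average of such
matrices. For a character $\psi$ of $\Z/k\Z$, consider the complex vectors
$w_h:=\sum_x\psi(x)v_{f_h(x)}$. They satisfy $w_0-w_1=v_0-v_{-1}$, so the
eigenvalue of $B$ attached to $\psi$ is
\begin{equation*}
\frac1k\sum_{x,y}B(x,y)\psi(x)\overline{\psi(y)}
=\frac{\|w_0\|^2+\|w_1\|^2}{2k}
\geq\frac{\|w_0-w_1\|^2}{4k}=\frac{\delta^2}{4k}\geq\frac{4}{N^3}.
\end{equation*}
Consequently $B-4N^{-3}I$ is still feasible, with $t=t'-4N^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $G$ be circular perfect, with $N$ vertices and at least one edge. By
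\cite{Vince} and \cite{BondyHell}, $\chi_c(G)=k/d$ for some integers with
$2d\leq k\leq N$. There are homomorphisms in both directions between $G$ and
$K_{k/d}$, so $\vartheta(\overline{G})=\vartheta(\overline{K_{k/d}})$. Using
\cite{GLS}, compute in polynomial time $\vartheta(\overline{G})$ and all the
$\vartheta(\overline{K_{p/q}})$ with $2q\leq p\leq N$, each with an error
less than $N^{-3}$. By Theorem \ref{gap}, the value found for $p/q$ is within
$2N^{-3}$ of the value found for $G$ if and only if $p/q=\chi_c(G)$.
\end{proof}

\end{document}
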